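# BEC polaron in harmonic traps throughout the dilute regime: Lee-Low-Pines-type approach with error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We have determined the zero-temperature energy of an impurity attracted to $N$ ideal bosons in axially symmetric harmonic traps. We start from the many-body Hamiltonian with a short-range potential of scattering length $a<0$ and bound every neglected term. At fixed $Na$ we obtain each nonresonant polaron level up to $O(N^{-2}\ln N)$, together with the leading term of its drag parameter. For $N|a|\gg1$ and $N|a|^3\ll1$, in trap units, we find an explicit correction of order $N^{5/4}|a|^{9/4}$ to the mean-field ground-state energy, with a uniform error bound. In the same regime we prove that the bosons carry asymptotically all the angular momentum of the lowest rotating states.

## I. Introduction

A polaron is a particle together with the deformation it produces in a medium. Lee, Low, and Pines (LLP) described it by a coherent cloud that follows the particle [1]. Impurity atoms in a Bose-Einstein condensate (BEC) realize this picture with a tunable interaction [2]. Their binding energy has been measured by radio-frequency spectroscopy [3], and shifts of their trap levels by Ramsey spectroscopy [4].

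Nakano, Yabu, and Iida adapted the LLP method to an ideal Bose gas in axially symmetric traps [5]. They calculated the binding energy at given angular momentum, and the drag parameter $\eta$, the fraction of that angular momentum carried by the bosons. They kept only the coupling linear in the excited bosons and froze the impurity in a bare oscillator state. Later work on spherical traps admitted two impurity states [6] or included boson repulsion around a frozen impurity [7]. None of these calculations has an error bound.

Rigorous spectral results are known for a uniform interacting gas on a torus. They are due to Myśliwy and Seiringer in the mean-field limit [8], and to Lampart and Triay for a repulsive impurity with $a\propto N^{-1/2}$ [9]. A recent dynamical result allows a nonuniform condensate that is flat near the impurity [10].

Here we treat the system of Ref. [5] without either of its two approximations, and obtain three results.

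1. At fixed $Na$, Eqs. (29) and (30) give the exact coefficients of $Na^2$ in the energy and the drag of each nonresonant level.
2. For large $N|a|$ and small $N|a|^3$, Eq. (33) gives the ground-state energy with no restriction on the polaronic coupling $Na^2$. Its first correction to the mean-field energy comes from the confinement of the impurity and is absent on the torus.
3. In the same regime, Eq. (38) shows that $\eta\to1$ in the lowest state of given angular momentum.

Section II defines the model. In Sec. III we construct an LLP-type state and bound the excitations around it. Section IV derives the three results, and Sec. V summarizes them. One- and two-body estimates are collected in the appendices.

## II. Hamiltonian

We set $\hbar=1$ and use oscillator units of the boson trap. An impurity of mass $m_f$ at $y$ and $N$ bosons of mass $m_b$ at $x_i$ have the Hamiltonian

$$
H=h_f+\sum_{i=1}^N\big[h_i+V(x_i-y)\big],\tag{1}
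$$

$$
h_f=-\frac{\Delta_y}{2m_f}+U,\qquad U=\frac{m_f}{2}\sum_j\omega_{f,j}^2y_j^2,\qquad
h=-\frac{\Delta_x}{2m_b}+\frac12\sum_j\big(m_b\omega_{b,j}^2x_j^2-\omega_{b,j}\big).
$$

The transverse frequencies ($j=1,2$) are $\omega_{ft}$ and $\omega_{bt}$. As in Ref. [5], the bosons do not interact with one another. The eigenfunctions $\phi_s$ of $h$ have energies $e_s$ and axial angular momenta $l_z=m_s$. The Gaussian ground state is $\phi=\phi_0$, with $e_0=0$.

For a one-boson operator we write $d\Gamma(O)=\sum_iO_i$. In an eigenstate with total axial angular momentum $\bar m$, the drag parameter is defined by

$$
\eta\,\bar m=\langle d\Gamma(l_z)\rangle .\tag{2}
$$

### A. Short-range interaction

Let $m_r$ be the reduced mass, $g=2\pi a/m_r$, and $b=|a|$. We take $V(x)=b^{-2}V_1(x/b)$, where $V_1$ is bounded, radial, compactly supported, and has scattering length $-1$ at mass $m_r$. We assume that a static impurity is strictly below the threshold for binding a boson:

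$$
-(1-\sigma)\frac{\Delta}{2m_b}+V_1\ge0\quad\text{for some }0<\sigma<1.\tag{3}
$$

Any sufficiently shallow attractive well qualifies after a rescaling of lengths. Some such condition is necessary. If a static impurity binds a boson, then localizing the impurity and putting all bosons in the bound orbital gives an energy of order $-N/b^2$.

Throughout, $b$ is small, and $c,C>0$ denote constants that depend only on the masses, the trap frequencies, and $V_1$.

Since $m_r<m_b$, condition (3) ensures a unique bounded solution of $(-\Delta/2m_r+V)f=0$ with $f\to1$ at infinity. With $\nu=Vf$ and $G_0(r)=m_r/(2\pi|r|)$,

$$
f=1-G_0*\nu,\qquad \int\nu=g,\qquad \|\nu\|_{L^1}\le Cb,\qquad\|\nu\|_{L^2}^2\le C/b .\tag{4}
$$

For $V_y(x)=V(x-y)$ we also have

$$
h+V_y\ge\tfrac{\sigma}{2}h-Cb,\qquad |V_y|\le C(h+b).\tag{5}
$$

To see this, split a function into its components below and above a large fixed energy of $h$. On the upper component, (3) gives $V_y\ge-(1-3\sigma/4)h$, and Hardy's inequality gives $|V_y|\le Ch$. The lower component is a combination of finitely many bounded functions, so there $|V_y|\le Cb$. The Schwarz inequality handles the cross term.

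### B. Mean-field Hamiltonian

Three parameters measure the mean field, the polaronic coupling, and the diluteness:

$$
\lambda=N|g|,\qquad\alpha=Nb^2,\qquad\gamma=Nb^3 .\tag{6}
$$

We keep the mean field to all orders through

$$
h_\lambda=-\frac{\Delta_y}{2m_f}+W,\qquad W=U-\lambda\phi^2,\qquad h_\lambda\psi_u=\varepsilon_u\psi_u ,\tag{7}
$$

where the $\psi_u$ are orthonormal and have definite axial angular momentum. Near the origin, $W$ is an oscillator potential with frequencies

$$
\Omega_j^2=\omega_{f,j}^2+2\lambda\phi(0)^2\,\frac{m_b}{m_f}\,\omega_{b,j}.\tag{8}
$$

We write $\Omega=\mathrm{diag}(\Omega_j)$ and $|\Omega|=\max_j\Omega_j$. The ground state $\psi_G$ of this oscillator is annihilated by $\nabla^\Omega=\nabla+m_f\Omega y$. The interaction energy at large $\lambda$ will turn out to be

$$
E_\Omega=-\frac{Ng^2\phi(0)^2}{(2\pi)^{3/2}}\int_0^\infty\! dt\left[\prod_{j=1}^3\Big(\frac{t}{m_b}+\frac{1-e^{-\Omega_jt}}{m_f\Omega_j}\Big)^{-1/2}-\Big(\frac{m_r}{t}\Big)^{3/2}\right].\tag{9}
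$$

It is negative and homogeneous of degree $1/2$ in $\Omega$, and it vanishes at $\Omega=0$.

## III. LLP-type method with error bounds

We put every boson in an orbital $\chi_y(x)$ that depends on the impurity position. Such product states go back to Gross [11] and were applied to uniform BEC polarons in Ref. [12]. Impurity-dependent dressing transformations also underlie Refs. [9,13]. We combine this dressing with Kato's parallel transport [14], which lets us keep the scattering of excited bosons exactly.

### A. Exact decomposition of the energy

Let $\chi=\chi_y$ be real and normalized, and set $Q=1-|\chi\rangle\langle\chi|$. With $\partial_j=\partial/\partial y_j$, define

$$
B_j=d\Gamma\big(|\chi\rangle\langle\partial_j\chi|\big),\qquad D_j=\partial_j-B_j^\dagger+B_j,\qquad D^\Omega=D+m_f\Omega y .\tag{10}
$$

For one boson, $D=Q\nabla Q+(1-Q)\nabla(1-Q)$. Thus $D$ is antihermitian, annihilates $\chi^{\otimes N}$, and conserves the number of bosons orthogonal to $\chi$, which we call excitations. Since $\partial_j\chi\perp\chi$,

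$$
[D_j,B_j]=d\Gamma\big(|\chi\rangle\langle Q\partial_j^2\chi|\big),\qquad
[B_j,B_j^\dagger]=d\Gamma\big(\|\partial_j\chi\|^2(1-Q)-|\partial_j\chi\rangle\langle\partial_j\chi|\big).\tag{11}
$$

Inserting $\partial_j=D_j+B_j^\dagger-B_j$ and integrating by parts gives

$$
\begin{aligned}
\|\partial_j\Psi\|^2={}&\|D_j\Psi\|^2-4\,\mathrm{Re}\langle D_j\Psi,B_j\Psi\rangle-2\,\mathrm{Re}\langle[D_j,B_j]\rangle\\
&+\langle[B_j,B_j^\dagger]\rangle+2\|B_j\Psi\|^2-2\,\mathrm{Re}\langle B_j^2\rangle ,
\end{aligned}
$$

where $\langle O\rangle=\langle\Psi,O\Psi\rangle$. Introduce $\mathcal L=-\Delta_y/2m_f+\Omega y\cdot\nabla_y$ and

$$
\begin{gathered}
\mu(y)=\langle\chi,(h+V_y+\mathcal L)\chi\rangle,\qquad \rho=Q(h+V_y+\mathcal L)\chi,\\
T=Q(h+V_y-\mu)Q-\frac1{2m_f}\sum_j|\partial_j\chi\rangle\langle\partial_j\chi| .
\end{gathered}\tag{12}
$$

Decomposing $h+V_y$ into blocks with respect to $Q$, we arrive at the identity

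$$
\begin{aligned}
\langle H\rangle={}&\frac{\|D\Psi\|^2}{2m_f}+\langle U+N\mu+d\Gamma(T)\rangle+2\,\mathrm{Re}\big\langle d\Gamma(|\chi\rangle\langle\rho|)\big\rangle\\
&+\frac1{m_f}\Big[\|B\Psi\|^2-2\,\mathrm{Re}\langle D^\Omega\Psi,B\Psi\rangle-\mathrm{Re}\langle B\cdot B\rangle\Big].
\end{aligned}\tag{13}
$$

The $\Omega$-dependent parts of $\rho$ and $D^\Omega$ cancel, so $\Omega$ may be chosen freely. Below it is either zero or given by (8) with $\lambda\ge1$.

### B. Dressed orbital

We fix a parameter $1\le\Lambda\le b^{-2}$ and choose

$$
\chi=\frac{\phi\,(1+w)}{Z(y)},\qquad\Big(-\frac{\Delta_x}{2m_b}+\mathcal L+\Lambda\Big)w=-\nu(x-y),\tag{14}
$$

where $Z$ normalizes $\chi$. After Fourier transformation in $x$, a solution is

$$
\hat w(k,y)=-\hat\nu(k)\int_0^\infty\! dt\;e^{-\Lambda t-\frac12k\cdot\mathsf C_tk-ik\cdot e^{-\Omega t}y},\qquad
\mathsf C_t=\frac t{m_b}+\int_0^t\frac{e^{-2\Omega t'}}{m_f}dt'.\tag{15}
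$$

Indeed, the operator in (14) acts on the integrand as $-\partial_t$. Uniformly in $y$ and $\Omega$,

$$
|\nabla_y^n\hat w|\le C\frac{|k|^n|\hat\nu(k)|}{k^2+\Lambda},\qquad n=0,1,2.\tag{16}
$$

This provides the differentiability used in (13). With (4), it gives $\|w\|^2\le Cb^2\Lambda^{-1/2}$ and $\|\nabla_xw\|^2+\|\nabla_yw\|^2\le Cb$, the norms being taken in $x$.

Write $\|\xi\|_\pm=\|(h+1)^{\pm1/2}\xi\|$. We have $\nabla_y\chi=Q\phi\nabla_yw/Z$, $\nabla Z=\langle\chi,\phi\nabla_yw\rangle$, and $\mu=\langle\chi,(h+V_y)\chi\rangle+\|\nabla_y\chi\|^2/2m_f$. Therefore

$$
\|\chi-\phi\|+|Z-1|+|\nabla Z|+\|\nabla_y\chi\|_-\le Cb,\qquad
\|\chi-\phi\|_+^2+\|\nabla_y\chi\|^2+|\mu|\le Cb.\tag{17}
$$

In particular, $Q$ is uniformly bounded in both norms $\|\cdot\|_\pm$.

Put $z=1+w-f(x-y)$. Equation (14) gives

$$
R\equiv(h+V_y+\mathcal L)\phi(1+w)=\phi\Big[V_yz-\Lambda w+\sum_j\omega_{b,j}x_j\frac{\partial w}{\partial x_j}\Big],\qquad
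Z\rho=QR+\frac{\nabla Z\cdot\nabla_y\chi}{m_f}.\tag{18}
$$

Appendix A shows that $|z|\le Cb\kappa$, where $\kappa(y)^2=\Lambda+|\Omega|+|\Omega y|^2$. We bound the first term of $R$ by (5) and the other two by (16), and find

$$
N\|\rho\|_-^2\le C\big(\gamma\kappa^2+\alpha\sqrt\Lambda\big).\tag{19}
$$

Let $\beta=\alpha/\sqrt\Lambda$. For every real function $F(y)$, Appendix A also proves

$$
\begin{aligned}
&\big|N\langle F,(\mu-g\phi^2)F\rangle-E_\Omega\|F\|^2\big|+\gamma\|\kappa F\|^2\\
&\qquad\le C\beta\|\nabla^\Omega F\|^2+C\big(\alpha\sqrt\Lambda+\gamma|\Omega|\big)\|F\|^2 .
\end{aligned}\tag{20}
$$

The product state $F\chi^{\otimes N}$ has energy $\langle F,(h_f+N\mu)F\rangle$, so (20) supplies an upper bound on the ground-state energy.

### C. Excitations and the lower bound

Let $K=d\Gamma\big(Q(h+1)Q\big)$. A normalized vector orthogonal to $\chi$ has overlap $O(b)$ with $\phi$. The gap of $h$, together with (5) and (17), therefore yields

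$$
cK\le d\Gamma(T)\le CK .\tag{21}
$$

The Schwarz inequality gives $\|d\Gamma(|\chi\rangle\langle\xi|)\Psi\|^2\le N\langle d\Gamma(|\xi\rangle\langle\xi|)\rangle$. For $\xi\perp\chi$ this is at most $N\langle\|\xi\|_-^2K\rangle$, which controls the term containing $\rho$.

For the pair term $B\cdot B$, we divide $k$-space into shells with outer radii $q=\sqrt\Lambda,\,2\sqrt\Lambda,\,4\sqrt\Lambda,\dots$, stopping at the first $q\ge1/b$. The first shell is a ball, and the last is extended to infinity. Their number is $\ell\le C(1+|\ln(b\sqrt\Lambda)|)$.

Fix a component $j$, and let $\Pi_q$ project on a shell. Then $B_j=\sum_qB_q$, where $B_q=d\Gamma(|\chi\rangle\langle\xi_q|)$ and $\xi_q=Q\phi\,\Pi_q\partial_jw/Z$. By (4) and (16), for $\xi\perp\chi$,

$$
\|\xi_q\|^2\le Cb^2q,\qquad|\langle\xi_q,\xi\rangle|^2\le\frac{Cb^2}{q}\|\Pi_q\nabla(\phi\xi)\|^2 .
$$

The shells are orthogonal, and $[B_q,B_q^\dagger]\le N\|\xi_q\|^2$. Hence

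$$
\sum_qq\|B_q\Psi\|^2\le C\alpha\langle K\rangle,\qquad\|B_q^\dagger\Psi\|\le\|B_q\Psi\|+C\sqrt{\alpha q}\,\|\Psi\|.\tag{22}
$$

The $B_q$ commute, so $|\langle\Psi',B_j^2\Psi\rangle|\le2\sum_{q\le q'}\|B_q^\dagger\Psi'\|\,\|B_{q'}\Psi\|$. Summing the geometric series and applying the Schwarz inequality, we obtain

$$
\|B\Psi\|^2\le C\beta\langle K\rangle,\qquad
|\langle\Psi',B\cdot B\Psi\rangle|\le C\big(\beta\|K^{1/2}\Psi'\|+\alpha\sqrt\ell\,\|\Psi'\|\big)\|K^{1/2}\Psi\|.\tag{23}
$$

Now let $F(y)$ be the norm of $\Psi$ in the boson variables. Since $F\nabla F=\mathrm{Re}\langle\Psi,D\Psi\rangle$ at each $y$,

$$
\|D^\Omega\Psi\|^2-\|\nabla^\Omega F\|^2=\|D\Psi\|^2-\|\nabla F\|^2\ge0 .
$$

Suppose that $\beta\le\beta_0$, a sufficiently small constant. By (21) and (23), $d\Gamma(T)$ absorbs the three terms of (13) that change the number of excitations. The cost is at most

$$
C\beta\|D^\Omega\Psi\|^2+C\big\langle N\|\rho\|_-^2+\alpha^2\ell\big\rangle .
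$$

We may then replace $D\Psi$ by $\nabla F$, because $C\beta<1/2m_f$. Using (19) and (20), we find for every $\Psi$

$$
\langle H\rangle\ge\langle F,h_\lambda F\rangle-C\beta\|\nabla^\Omega F\|^2+(E_\Omega-C\mathcal R)\|F\|^2,\qquad
\mathcal R=\alpha\sqrt\Lambda+\gamma|\Omega|+\alpha^2\ell .\tag{24}
$$

## IV. Results and discussion

### A. Interaction energy and drag of individual levels

We first let $N\to\infty$ at an arbitrary fixed $\lambda>0$, so that $b$ and $\alpha$ are of order $1/N$. We take $\Omega=0$ and $\Lambda=1$, which gives $\ell\le C\ln N$. In this subsection, constants may also depend on $\lambda$ and on the level.

Let $\psi=\psi_u$ have angular momentum $\bar m$. We call the level *nonresonant* if $\varepsilon_u$ is a simple eigenvalue of $H_{\rm mf}=h_\lambda+d\Gamma(h)$ in the sector $\bar m$. When the four trap frequencies are rationally independent, this holds at $\lambda=0$. By analyticity it then holds for each branch outside a discrete set of $\lambda$.

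Let $\delta_\tau$ be the normalized Gaussian of variance $\tau^2$ per direction. Put $\bar C_{vs}^\tau=\langle\psi_v\phi_s,\delta_\tau(x-y)\psi\phi\rangle$ and $\bar C_u=\int\phi^2|\psi|^2$, and define

$$
\Sigma_u=\lim_{\tau\to0}\bigg[\frac{m_r\bar C_u}{2\pi^{3/2}\tau}-\sum_{v,\,s\ne0}\frac{|\bar C^\tau_{vs}|^2}{\varepsilon_v-\varepsilon_u+e_s}\bigg],\qquad
\Theta_u=\lim_{\tau\to0}\sum_{v,\,s\ne0}\frac{m_s|\bar C^\tau_{vs}|^2}{(\varepsilon_v-\varepsilon_u+e_s)^2}.\tag{25}
$$

Appendix B shows that both limits exist.

*Identification of the level.* We use the energy norm $\|\Psi\|_H^2=\langle H+C\rangle$, with $H+C\ge1$, and its dual. By (5), $\|\Psi\|_H^2$ is uniformly comparable to $\langle H_{\rm mf}+C\rangle$. By (13), (19), (21), and (23), it is also comparable to $\|D\Psi\|^2+\langle1+y^2+K\rangle$.

The same equations and $\mu=g\phi^2+O(b^2)$, from (B1), give

$$
H=H_d+H_0+H_1+H_2,\qquad H_d=-\frac{D^2}{2m_f}+W+d\Gamma\big(Q(h+V_y)Q\big).
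$$

Here $H_n$ changes the number of excitations by $\pm n$. As forms in the energy norm, $H_0=O(\alpha)$, $H_1=O(\sqrt\alpha)$, and $H_2=O(\alpha\sqrt\ell)$.

Take a product eigenvector of $H_{\rm mf}$ with a fixed set of excitations, and replace $\phi$ by $\chi$ and each excited $\phi_s$ by $Q\phi_s$. The vector changes by $o(1)$ in norm, since $N\|\chi-\phi\|^2\to0$. The new vector solves the eigenvalue equation of $H$ up to $o(1)$ in the dual norm, because

$$
\|Q\phi_s-\phi_s\|_++\|\nabla_y(Q\phi_s)\|=O(b),\qquad\|V_y\phi_s\|_-=O(\sqrt b).
$$

Thus $(H+C)^{-1}-(H_{\rm mf}+C)^{-1}$ tends to zero on the subspace $H_{\rm mf}\le E$, whose dimension is bounded in $N$. On the complement, both resolvents are $O(E^{-1/2})$ by the comparability of the norms. Their difference therefore tends to zero in operator norm. In the sector $\bar m$, exactly one eigenvalue $E_u$ of $H$ approaches $\varepsilon_u$, and the others stay a finite distance away.

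*Approximate eigenvector.* Let $\Phi=\psi(y)\phi(x)$, $Q_0=1-|\phi\rangle\langle\phi|$, and $A=h_\lambda-\varepsilon_u+h$. Nonresonance makes $A$ invertible on the range of $Q_0$ in this sector. With $r=x-y$ and $Y(r)=G_0(r)e^{-\sqrt{2m_r}|r|}$, define the $N$-independent functions

$$
R_0=\Phi Y+\mathcal D\Phi\cdot\nabla Y,\qquad\mathcal D=\frac{\nabla_x}{m_b}-\frac{\nabla_y}{m_f},\qquad\xi=A^{-1}Q_0R_0 .\tag{26}
$$

Acting on $\psi\chi^{\otimes N}$, $H_1$ creates one excitation with wave function $R_1=\psi\rho-\nabla\psi\cdot\nabla_y\chi/m_f$. Let $\|\cdot\|_A$ be the two-body energy norm and $\|\cdot\|_*$ its dual. Appendix B proves that $R'=R_1-gQR_0$ and $\xi$ satisfy

$$
\begin{gathered}
\|R'\|_*\le Cb^{3/2},\qquad|\langle Q\xi,R'\rangle|\le Cb^2,\qquad\|Q\xi-\xi\|_A+\langle\xi,|V|\xi\rangle\le Cb,\\
\langle\psi,(\mu-g\phi^2)\psi\rangle=g^2\big(\Sigma_u+\langle\xi,R_0\rangle\big)+O(b^3).
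\end{gathered}\tag{27}
$$

Consider the vector of angular momentum $\bar m$

$$
\Psi=\Psi^{(0)}+\Psi^{(1)}=\psi\chi^{\otimes N}-g\sum_i(Q\xi)(x_i,y)\prod_{i'\ne i}\chi_y(x_{i'}).\tag{28}
$$

It has $\|\Psi^{(1)}\|_H^2=O(\alpha)$. On two-body functions orthogonal to $\chi$, $D$ and $\nabla_y$ differ by $O(b)$ relative to $\|\cdot\|_A$. Hence (27) gives $(H_d-\varepsilon_u)Q\xi=QR_0+O(\sqrt b)$ in the dual norm.

It follows that $H_1\Psi^{(0)}+(H_d-\varepsilon_u)\Psi^{(1)}=O(\sqrt N\,b^{3/2})$. The remaining parts of $(H-\varepsilon_u)\Psi$ are $H_0\Psi$, $H_1\Psi^{(1)}$, and $H_2\Psi$. The whole residual therefore has dual norm $O(N^{-1}\sqrt{\ln N})$.

Since $H_2$ has zero expectation in (28), Eq. (27) also gives

$$
\begin{aligned}
\langle\Psi,(H-\varepsilon_u)\Psi\rangle
&=N\big[\langle\psi,(\mu-g\phi^2)\psi\rangle-2g\,\mathrm{Re}\langle Q\xi,R_1\rangle+g^2\langle\xi,A\xi\rangle\big]+O(N^{-2})\\
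&=Ng^2\Sigma_u+O(N^{-2}).
\end{aligned}
$$

Within the sector, $|H-\varepsilon_u|\ge c(H+C)$ on the orthogonal complement of the true eigenvector. The component of $\Psi$ in this complement thus has energy norm $O(N^{-1}\sqrt{\ln N})$. It enters $\langle\Psi,(H-E_u)\Psi\rangle$ quadratically. We conclude that, **for every fixed $\lambda$ and every nonresonant level,**

$$
\boxed{E_u=\varepsilon_u+Ng^2\Sigma_u+O(N^{-2}\ln N).}\tag{29}
$$

For the drag we use $\langle\chi,l_z\chi\rangle=0$ and $\|\psi\,l_z\chi+g\,l_z(\Phi Y)\|_*\le Cb^{3/2}$. The latter follows from $\|w+gY\|\le Cb^{3/2}$, shown in Appendix B. Then

$$
\langle\Psi,d\Gamma(l_z)\Psi\rangle=Ng^2\big[2\,\mathrm{Re}\langle\Phi Y,l_z\xi\rangle+\langle\xi,l_z\xi\rangle\big]+O(N^{-3/2}),
$$

and the bracket equals $\Theta_u$ by (B4). Since $|l_z|\le h/\omega_{bt}$ and $\|l_z\chi\|_-\le Cb$, the vector $d\Gamma(l_z)\Psi$ has dual norm $O(N^{-1/2})$. Passing to the true eigenvector gives

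$$
\boxed{\eta\,\bar m=Ng^2\Theta_u+O\big(N^{-3/2}\sqrt{\ln N}\big).}\tag{30}
$$

The mean-field energy of Ref. [5] is the term of $\varepsilon_u$ linear in $\lambda$. Its interaction energy retains only the overlap with the unchanged impurity density, and represents recoil by a rotation energy. Equation (25) shows that the transitions $v\ne u$ enter at the same order $Ng^2$ and require an ultraviolet subtraction. Differences of (29) give the splittings between angular momenta up to $O(N^{-2}\ln N)$, independently of the shape of $V_1$.

### B. Extension to the whole dilute regime

We now assume only $\lambda\ge\lambda_0$ and $\gamma\le\gamma_0$, with $\lambda_0$ a large constant and $\gamma_0$ a small one. We choose $\Lambda=1+(\alpha/\beta_0)^2$. Then $\Lambda\le b^{-2}$, $\beta\le\min(\alpha,\beta_0)$, and $\ell\le C|\ln\gamma|$. Also $\gamma|\Omega|\le C\gamma\lambda\le C\alpha^2$, so

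$$
\mathcal R\le C\big(\alpha+\alpha^2|\ln\gamma|\big).
$$

Take smooth functions with $\theta_1^2+\theta_2^2=1$, where $\theta_1=1$ for $|y|\le1$ and $\theta_1=0$ for $|y|\ge2$. With $\Omega$ from (8), Appendix C proves

$$
\mathcal E[F]\equiv\|\nabla^\Omega(\theta_1F)\|^2+\|\nabla(\theta_2F)\|^2\le C\langle F,(h_\lambda-\varepsilon_0+1)F\rangle,\qquad\|\nabla^\Omega\psi_0\|\le C .\tag{31}
$$

The second inequality and (20) show that $\psi_0\chi^{\otimes N}$ has energy at most $\varepsilon_0+E_\Omega+C\mathcal R$.

For the lower bound we use the localization formula

$$
H=\sum_{n=1}^2\Big(\theta_nH\theta_n-\frac{|\nabla\theta_n|^2}{2m_f}\Big).
$$

Apply (24) to $\theta_1\Psi$ with the frequencies (8), and to $\theta_2\Psi$ with $\Omega=0$. The same localization formula reassembles the two mean-field terms into $\langle F,h_\lambda F\rangle$ without error. Since $E_\Omega<0$, we may replace $E_\Omega\|\theta_1F\|^2$ by $E_\Omega\|F\|^2$.

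The term $-C\beta\mathcal E[F]$ is controlled by (31). The constants in (24) and (31) do not depend on $\Lambda$, so for small enough $\beta_0$,

$$
\langle H\rangle\ge\tfrac12\langle F,(h_\lambda-\varepsilon_0)F\rangle+(\varepsilon_0+E_\Omega-C\mathcal R)\|F\|^2 .\tag{32}
$$

Hence, **for all $N$ and $a$ with $\lambda\ge\lambda_0$ and $\gamma\le\gamma_0$, the ground-state energy $E_0$ of $H$ satisfies**

$$
\boxed{\big|E_0-\varepsilon_0-E_\Omega\big|\le C\Big(Na^2+N^2a^4\big|\ln(N|a|^3)\big|\Big).}\tag{33}
$$

The term $E_\Omega$ is of order $\alpha\lambda^{1/4}\sim N^{5/4}|a|^{9/4}$. It dominates the error for $N^{-1}\ll|a|\ll N^{-3/7}(\ln N)^{-4/7}$. For larger $|a|$, (33) still bounds the deviation from the mean-field energy but no longer resolves $E_\Omega$.

Appendix C gives $\varepsilon_0=-\lambda\phi(0)^2+\frac12\sum_j\Omega_j+O(1)$. In the scaling $|a|\propto N^{-1/2}$ of Ref. [9], we thus have

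$$
E_0=-c_1N^{1/2}+c_2N^{1/4}-c_3N^{1/8}+O(\ln N),\tag{34}
$$

with positive coefficients determined by (8) and (9). On the torus, the first impurity term after $N^{1/2}$ is the logarithm [9]. We therefore do not expect the logarithm in (33) to be removable.

The integral (9) has the form familiar from Feynman's polaron theory [15]. It describes the second-order scattering of a slow boson by a harmonically bound atom, a two-body problem studied in Ref. [16]. Equation (33) shows that it governs the many-body energy even when $|E_\Omega|$ is arbitrarily large compared with the boson level spacing.

The K-Rb parameters of Ref. [5] correspond to large $\lambda$. They give $\lambda\phi(0)^2/2\pi\approx52$ kHz, and (8) gives frequencies of about 2.9 and 6.5 kHz, against bare values of 50 and 281 Hz. We have not evaluated the constants in (33), so we claim no numerical accuracy for these parameters.

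### C. Drag parameter of the lowest rotating states

Let $\Psi$ be a normalized state of lowest energy $E(\bar m)$ in a sector $\bar m\ne0$. We first derive two inequalities that hold at every coupling.

With the impurity current $\mathbf j=\mathrm{Im}(\Psi^*\nabla_y\Psi)$, we have $|\nabla_y\Psi|^2=|\nabla_y|\Psi||^2+|\mathbf j|^2/|\Psi|^2$. The energy of $|\Psi|$ is at least $E_0$, so $\int|\mathbf j|^2/|\Psi|^2\le2m_f[E(\bar m)-E_0]$. The impurity angular momentum is $(1-\eta)\bar m=\int(y\times\mathbf j)_3$. The Schwarz inequality gives

$$
(1-\eta)^2\bar m^2\le2m_f\langle y^2\rangle\,[E(\bar m)-E_0].\tag{35}
$$

We bound the excitation energy by the sum-rule method [17]. Let $\Psi_0$ be the positive, axially symmetric ground state, and let

$$
X=m_f(y_1+iy_2)+m_b\sum_{n=1}^N(x_{n,1}+ix_{n,2}).
$$

The interaction is translation invariant, so the moments $M_p=\langle X\Psi_0,(H-E_0)^pX\Psi_0\rangle$ obey

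$$
M_1=Nm_b+m_f,\qquad M_3=Nm_b\omega_{bt}^2+m_f\omega_{ft}^2 .
$$

Hölder's inequality gives $M_1/M_0\le\bar\omega\equiv(M_3/M_1)^{1/2}\le\max(\omega_{bt},\omega_{ft})$. For $\bar m>0$, the trial state $X^{\bar m}\Psi_0$ yields

$$
E(\bar m)-E_0\le\bar m^2M_1\frac{\langle|X|^{2\bar m-2}\rangle_0}{\langle|X|^{2\bar m}\rangle_0}\le\bar m^2\frac{M_1}{M_0}\le\bar m^2\bar\omega .\tag{36}
$$

Negative $\bar m$ follows by complex conjugation. Thus $(1-\eta)^2\le2m_f\bar\omega\langle y^2\rangle$.

It remains to show that the impurity is localized in the regime of Sec. IV B. Assume $\bar m^2\le\sqrt\lambda$. We have

$$
W-W(0)\ge c\lambda\min(y^2,1),\qquad\varepsilon_0-W(0)\le C\sqrt\lambda,\qquad\mathcal R\le C\lambda\big(\lambda^{-1/2}+\gamma|\ln\gamma|\big).
$$

Equations (32), (33), and (36) therefore imply

$$
\langle\min(y^2,1)\rangle\le C\big(\lambda^{-1/2}+\gamma|\ln\gamma|\big).\tag{37}
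$$

For the tail, put $G=\max(|y|-1,0)$. The eigenvalue equation gives

$$
\langle G\Psi,(H-E(\bar m))G\Psi\rangle=\frac{\langle|\nabla G|^2\rangle}{2m_f}\le\frac1{2m_f}.
$$

By (32), the left side is at least $c\lambda\|G\Psi\|^2$ when $\lambda_0$ is large and $\gamma_0$ is small. Since $y^2\le2\min(y^2,1)+2G^2$, the bound (37) also holds for $\langle y^2\rangle$. Hence, **for $\lambda\ge\lambda_0$, $\gamma\le\gamma_0$, and $1\le|\bar m|\le\lambda^{1/4}$, every lowest state of the sector $\bar m$ satisfies**

$$
\boxed{(1-\eta)^2\le C\big(\lambda^{-1/2}+\gamma|\ln\gamma|\big).}\tag{38}
$$

The condensate holds the impurity close to the axis, where rotation is costly, and the bosons take up the angular momentum. This holds for every mass ratio and includes spherical traps, for which the variational states of Ref. [6] have no drag. In this regime, an eigenstate with small drag cannot be the lowest in its sector.

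## V. Summary and outlook

We have turned the LLP description of a trapped BEC polaron into an expansion with proven remainders. The exact decomposition (13) retains the scattering of excited bosons, and the explicit orbital (15) makes their creation a controlled correction. This gives the levels and their drag at fixed $Na$, Eqs. (29) and (30), the ground-state energy in the dilute regime, Eq. (33), and the complete drag in the lowest rotating states, Eq. (38).

Repulsion among the bosons is not included, nor are potentials that violate (3). We have also not treated excited impurity levels as $\lambda\to\infty$, where they lie among many boson excitations and are expected to become resonances.

## Appendix A: Estimates for the dressed orbital

**1. Bound on $z$.** Let $P_t$ and $P_t^0$ be the Gaussian densities with covariances $\mathsf C_t$ and $t/m_r$. By (4) and (15), $z=\nu*I$ as a function of $r=x-y$, where

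$$
I(r,y)=\int_0^\infty\big[P^0_t(r)-e^{-\Lambda t}P_t(r+d_t)\big]dt,\qquad d_t=(1-e^{-\Omega t})y .
$$

For $t\ge\kappa^{-2}$ the integrand is $O(t^{-3/2})$. For $t\le\kappa^{-2}$ we use $|d_t|\le\kappa t$ and $|\mathsf C_t-t/m_r|\le C|\Omega|t^2$. Taylor's formula then bounds the integrand by $C\kappa^2t^{-1/2}+\kappa t|\nabla P_t^0(r)|$. The integral $\int_0^\infty t|\nabla P^0_t(r)|dt$ is finite and independent of $r\neq0$. Thus $|I|\le C\kappa$ and $|z|\le Cb\kappa$.

**2. Formula for $\mu$.** Let $S(y)=\|\phi w\|^2$, so that $Z^2=1+2\langle\phi^2,w\rangle+S$. Pairing $R$ with $Z\chi=\phi+\phi w$ gives $Z^2\mu+\frac12\mathcal L(Z^2)+|\nabla Z|^2/2m_f$.

On the other hand, $h\phi=0$ gives $\langle\phi,R\rangle=\int\phi^2V_y(1+w)dx+\mathcal L\langle\phi^2,w\rangle$, while $\langle\phi w,R\rangle$ follows from (18) by one integration by parts. Comparing the two evaluations, with $\nu$ and $V$ taken at $x-y$,

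$$
Z^2\mu=\int\phi^2(\nu+\nu z+Vz^2)\,dx-\Big(\Lambda+\frac{\mathcal L}2\Big)S+\frac1{4m_b}\int w^2\Delta(\phi^2)\,dx-\frac{|\nabla Z|^2}{2m_f}.\tag{A1}
$$

Put $J(y)=\int\phi^2\nu z\,dx$, which is $O(b^2\kappa)$. Then

$$
N(\mu-g\phi^2)=NJ-\frac{N}{2Z^2}\mathcal LS+O\big(\alpha\sqrt\Lambda+\gamma\kappa^2\big).\tag{A2}
$$

**3. Bound on $\nabla S$.** Insert (15) twice into $S$. This gives an integral over $k,k',t,t'$ weighted by the Gaussian $\widehat{\phi^2}(k-k')$. The derivative $\partial_j$ brings down a factor bounded by $|k-k'|+|k|\,|e^{-\Omega_jt}-e^{-\Omega_jt'}|$.

Put $\epsilon=\Lambda+k^2/2m_b$, and define $\epsilon'$ likewise. The ratios $\epsilon/\epsilon'$ and $\epsilon'/\epsilon$ are at most $C(1+|k-k'|^2)$, which the Gaussian absorbs. For $\Omega_j>0$,

$$
\iint e^{-\epsilon t-\epsilon't'}|e^{-\Omega_jt}-e^{-\Omega_jt'}|\,dt\,dt'\le\frac1{\epsilon\epsilon'}\min\Big(\frac{\Omega_j}{\epsilon}+\frac{\Omega_j}{\epsilon'},\frac{\epsilon+\epsilon'}{\Omega_j}\Big).
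$$

Consequently

$$
|\partial_jS|\le Cb^2\int\frac{d^3k}{\epsilon^2}\Big[1+|k|\min\Big(\frac{\Omega_j}{\epsilon},\frac{\epsilon}{\Omega_j}\Big)\Big]\le Cb^2 .\tag{A3}
$$

For $\Omega=0$ the second term is absent.

**4. Proof of (20).** The identity $\|\nabla^\Omega F\|^2=\|\nabla F\|^2+m_f^2\|\Omega yF\|^2-m_f\,\mathrm{tr}\,\Omega\,\|F\|^2$ gives

$$
\|\kappa F\|^2\le C\|\nabla^\Omega F\|^2+C(\Lambda+|\Omega|)\|F\|^2 .\tag{A4}
$$

Since $\gamma\le\beta$ and $\gamma\Lambda\le\alpha\sqrt\Lambda$, this bounds $\gamma\|\kappa F\|^2$ and the remainder in (A2). Next,

$$
\int\frac{F^2}{Z^2}\mathcal LS=\frac1{m_f}\int\frac FZ\,\nabla^\Omega\Big(\frac FZ\Big)\cdot\nabla S .
$$

By (A3) and (17), the contribution of this term is at most

$$
C\alpha\|F\|\big(\|\nabla^\Omega F\|+\sqrt\Lambda\,\|F\|\big)\le C\beta\|\nabla^\Omega F\|^2+C\alpha\sqrt\Lambda\,\|F\|^2.\tag{A5}
$$

For $\Omega=0$ we have $NJ=O(\alpha\sqrt\Lambda)$, and the proof is complete.

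Otherwise, let $\bar J=\langle\psi_G,J\psi_G\rangle$, and let $F'$ be the component of $F$ orthogonal to $\psi_G$. Then

$$
|\langle F,(J-\bar J)F\rangle|\le\|F'\|\big(\|(J-\bar J)F\|+\|F\|\,\|(J-\bar J)\psi_G\|\big).
$$

The oscillator gap gives $\|F'\|\le\min(\|F\|,C|\Omega|^{-1/2}\|\nabla^\Omega F\|)$. With (A4), $N$ times the right side is again bounded by (A5).

It remains to evaluate $N\bar J$. Replacing $\phi^2(x)$ by $\phi(0)^2$, and $e^{-\Lambda t}$ by 1, changes it by $O(\alpha\sqrt\Lambda+\gamma|\Omega|)$. Averaging $P_t(r+d_t)$ over $\psi_G^2$ gives the Gaussian $\tilde P_t(r)$ with covariance

$$
\mathsf C_t+\frac{(1-e^{-\Omega t})^2}{2m_f\Omega}=\frac t{m_b}+\frac{1-e^{-\Omega t}}{m_f\Omega}.
$$

Up to these errors, $N\bar J=N\phi(0)^2\langle\nu,\tilde I*\nu\rangle$, where $\tilde I=\int_0^\infty(P_t^0-\tilde P_t)dt$. The Fourier transform of $\tilde I$ is even and bounded by

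$$
C\int_0^\infty|\Omega|k^2t^2e^{-k^2t/2m_b}dt\le\frac{C|\Omega|}{k^4}.
$$

Hence $|\tilde I(r)-\tilde I(0)|\le C|\Omega||r|$. Replacing $\tilde I$ by $\tilde I(0)$ costs $O(\gamma|\Omega|)$ and leaves $Ng^2\phi(0)^2\tilde I(0)=E_\Omega$. This proves (20).

## Appendix B: Two-body quantities at fixed $\lambda$

Here $w=-\nu*Y$. Since $\nu$ is radial, the mean-value property of the Yukawa equation gives $w=-g'Y+w'$, with $g'=g+O(b^3)$. The function $w'$ is supported in $|r|\le Cb$ and obeys $|w'|\le Cb/|r|$. It follows that $\|w+gY\|\le Cb^{3/2}$ and $\|w^2-g^2Y^2\|_{L^1}\le Cb^3$.

On the support of $V$ we have $z=gc_0+O(b^2)$, where $c_0=(G_0-Y)(0)$. Also $Z^2=1-2g\,\phi^2*Y+O(b^2)$, and the same expansion holds for its gradient. Equation (A1) becomes, uniformly in $y$,

$$
\begin{gathered}
\mu=g\phi^2+g^2\mu_2+O(b^3),\\
\mu_2=(c_0+2\phi^2*Y)\phi^2-\Big(1-\frac{\Delta}{4m_r}\Big)(\phi^2*Y^2)-\frac{|\nabla(\phi^2*Y)|^2}{2m_f}.
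\end{gathered}\tag{B1}
$$

**1. Behavior of $\xi$ near $x=y$.** The function $\Phi$ is smooth and rapidly decreasing, and $A(\Phi Y)=\Phi\delta-R_0$. Let $x_c$ be the two-body center of mass, and set $\Phi_c=\Phi(x_c,x_c)$. In the coordinates $(x_c,r)$ one finds $A(\Phi_cY)=\Phi\delta+R_c$ with $R_c\in L^2$. Therefore

$$
\xi=Q_0(\Phi_c-\Phi)Y-A^{-1}Q_0R_c .
$$

Near $r=0$, $(\Phi_c-\Phi)Y$ is bounded and its gradient is $O(1/|r|)$, both with rapid decay in $x_c$. The part removed by $Q_0$ is $\phi(x)$ times an $L^2$ function of $y$. The last term lies in $H^2(\mathbb R^6)$, and we apply the Sobolev inequalities in $r$ to it. With $1_b$ the indicator of $|r|\le Cb$, we obtain

$$
\|1_b\xi\|\le Cb^{3/2},\qquad\|1_b\nabla_x\xi\|\le Cb^{1/2}.\tag{B2}
$$

This gives $\langle\xi,|V|\xi\rangle\le Cb$. Moreover, $\xi-Q\xi=\chi\langle\chi-\phi,\xi\rangle$ is $O(b)$ in $\|\cdot\|_A$ by (17).

**2. Bounds on $R'$.** Equations (17) and (18) give, in the dual norm,

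$$
R'=Q\big[\Phi Vz-\Phi w'-\mathcal D\Phi\cdot\nabla w'\big]+O(b^2).
$$

Integrating the last term by parts, we find for $\xi'=Q\xi'$

$$
|\langle\xi',R'\rangle|\le C\big(b^{1/2}\|1_b\xi'\|+b^{3/2}\|1_b\nabla_x\xi'\|+b^2\|\xi'\|_A\big).
$$

Hardy's inequality, $\|1_b\xi'\|\le Cb\|\nabla_x\xi'\|$, gives $\|R'\|_*\le Cb^{3/2}$. Taking $\xi'=Q\xi$ and using (B2) gives $|\langle Q\xi,R'\rangle|\le Cb^2$.

**3. The sums (25).** Replace $Y$ by $Y_\tau=Y*\delta_\tau$ in (26), and call the resulting functions $R_\tau$ and $\xi_\tau$. Since $Y_\tau\to Y$ in $L^2$, we have $\|R_\tau-R_0\|_*\to0$ and $\|\xi_\tau-\xi\|_A\to0$. Furthermore,

$$
G_\tau\equiv A^{-1}Q_0\Phi\delta_\tau=Q_0\Phi Y_\tau+\xi_\tau .
$$

The first sum in (25) is

$$
\langle\Phi\delta_\tau,G_\tau\rangle=\langle\xi_\tau,R_\tau\rangle+2\,\mathrm{Re}\langle Q_0\Phi Y_\tau,\Phi\delta_\tau\rangle-\langle Q_0\Phi Y_\tau,AQ_0\Phi Y_\tau\rangle .
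$$

We evaluate it with three identities:

- $(1-Q_0)\Phi Y_\tau=\Phi\,(\phi^2*Y_\tau)(y)$.
- For real $p(x,y)$, $A\Phi=0$ implies $\langle\Phi p,A\Phi p\rangle=\int|\Phi|^2\big(|\nabla_xp|^2/2m_b+|\nabla_yp|^2/2m_f\big)$.
- $|\nabla Y_\tau|^2/2m_r=Y_\tau\delta_\tau-Y_\tau^2+\Delta(Y_\tau^2)/4m_r$.

They give

$$
\langle\Phi\delta_\tau,G_\tau\rangle=\langle\xi,R_0\rangle-\langle\psi,\mu_2\psi\rangle+c_0\bar C_u+\int|\Phi|^2Y_\tau\delta_\tau+o(1).\tag{B3}
$$

By radial symmetry, the last integral is $\bar C_u[m_r/(2\pi^{3/2}\tau)-c_0]+o(1)$. Thus $\Sigma_u=\langle\psi,\mu_2\psi\rangle-\langle\xi,R_0\rangle$, which with (B1) completes the proof of (27).

The second sum in (25) is $\langle G_\tau,l_zG_\tau\rangle$. At fixed $y$, $\Phi Y_\tau$ is a constant times a real function of $x$, so its expectation of $l_z$ vanishes. Since $l_z\phi=0$, the limit is

$$
\Theta_u=2\,\mathrm{Re}\langle\Phi Y,l_z\xi\rangle+\langle\xi,l_z\xi\rangle .\tag{B4}
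$$

## Appendix C: Mean-field Hamiltonian at large $\lambda$

We use the harmonic approximation theorem [18]. Suppose that a smooth bounded potential $v\ge0$ stays away from zero at infinity and has a single zero, which is nondegenerate. Then each fixed eigenvalue of $-\Delta/2m_f+\lambda v$, divided by $\sqrt\lambda$, tends to the corresponding eigenvalue of the oscillator defined by the Hessian of $v$.

Let $\tilde h=h_\lambda-W(0)$. Apply the theorem to $v=\phi(0)^2-\phi^2$, and use $U\ge0$. For large $\lambda$, the second eigenvalue of $\tilde h$ is then at least $\frac12\mathrm{tr}\,\Omega+c|\Omega|$. Taylor's formula gives

$$
\|(\tilde h-\tfrac12\mathrm{tr}\,\Omega)\psi_G\|\le C\lambda\big\||y|^4\psi_G\big\|\le C .
$$

Hence $\varepsilon_0=W(0)+\frac12\mathrm{tr}\,\Omega+O(1)$. The component $\psi_\perp$ of $\psi_G$ orthogonal to $\psi_0$ satisfies $\|\psi_\perp\|\le C/|\Omega|$ and $\langle\psi_\perp,(h_\lambda-\varepsilon_0)\psi_\perp\rangle\le C$.

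Since $W-W(0)\ge c\lambda\min(y^2,1)$, we have $\mathcal E[F]\le C\langle F,(\tilde h+1)F\rangle$. For $F\perp\psi_0$, the gap turns this into $\mathcal E[F]\le C\langle F,(h_\lambda-\varepsilon_0)F\rangle$. In particular, $\mathcal E[\psi_\perp]\le C$.

Also $\mathcal E[\psi_G]\le C$, by $\nabla^\Omega\psi_G=0$ and Gaussian decay. Thus $\mathcal E[\psi_0]\le C$. Decomposing a general $F$ along $\psi_0$ proves the first inequality in (31).

For the second, put $G=|y|\theta_2$. Then

$$
c\lambda\|G\psi_0\|^2\le\langle G\psi_0,(h_\lambda-\varepsilon_0)G\psi_0\rangle=\frac{\|\psi_0\nabla G\|^2}{2m_f}\le C .
$$

The localization formula finally gives $\|\nabla^\Omega\psi_0\|^2\le2\mathcal E[\psi_0]+C\lambda\|G\psi_0\|^2\le C$.
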